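\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact Lipschitz Retraction Constants]{Exact Values Of The Lipschitz Retraction Constant In Classical Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the least Lipschitz constant of a retraction from the unit ball onto the unit sphere in several Banach spaces. It is $(5+\sqrt{17})/2$ in $c_0$, $c$ and $C[0,1]$, and $3+\sqrt5$ in $l_\infty$. We also show that the minimal displacement characteristic of $l_\infty$ is $(k-1)/(k+1)$, and that the retraction constant of $l_1$ is less than $6.9$.
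\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $X$ be an infinite-dimensional real Banach space with closed unit ball $B_X$ and unit sphere $S_X$. Benyamini and Sternfeld \cite{BS} proved that there is a Lipschitz retraction $R:B_X\to S_X$, that is, a Lipschitz map which is the identity on $S_X$. The optimal retraction problem asks for the value of
\[
k_0(X):=\inf\{K>0:\text{there is a $K$-Lipschitz retraction } B_X\to S_X\}.
\]
The best earlier estimates that we know for the spaces considered here are:
\begin{align*}
&k_0(X)\geq 3 &&\text{for every $X$ (see \cite{GK})}\\
&4\leq k_0(c_0)\leq 6+4\sqrt2 &&\text{(see \cite{M})}\\
&k_0(X)\leq 4(2+\sqrt3) &&\text{for $X=c$ and $X=C[0,1]$ (see \cite{P11})}\\
&k_0(l_\infty)\leq 20.45 &&\text{(see \cite{M}, which refines \cite{CP})}\\
&3+\sqrt5\leq k_0(l_1)\leq 4+\sqrt{13} &&\text{(see \cite{M}, and \cite{AC} for the earlier bound $8$).}
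\end{align*}
As Mahesh \cite{M} records, there has been no space for which the exact value was known. In this work we prove that
\begin{align*}
&k_0(c_0)=k_0(c)=k_0(C[0,1])=\frac{5+\sqrt{17}}{2}=4.5615\cdots &&\text{(Theorems \ref{lowC} and \ref{upC})}\\
&k_0(l_\infty)=3+\sqrt5=5.2360\cdots &&\text{(Theorems \ref{lowinf} and \ref{upinf}),}
\end{align*}
and that the infimum is attained in each case. The first value holds for every separable infinite-dimensional space $C_0(L)$, and it is a lower bound without separability.

A closely related question is Goebel's minimal displacement problem \cite{G}. We solve it for $l_\infty$ in Theorem \ref{psi}. In particular, $l_\infty$ is not extremal, which settles a problem recorded in \cite{BWW}. We have not determined $k_0(l_1)$, but Theorem \ref{upone} lowers its upper bound from $7.6055\cdots$ to $6.9$.

\section{Optimal Lower Bounds}
\noindent Throughout, $L$ is an infinite locally compact Hausdorff space, and $C_0(L)$ is the space of real continuous functions on $L$ vanishing at infinity. Every such function attains its norm at some point. We allow $L$ to be compact, so $l_\infty=C(\beta\mathbb N)$ is included. We start with a change of scale and a lemma.

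\begin{definition}
A \textbf{rescaled retraction} of radius $K$ is a non-expansive (i.e.\ $1$-Lipschitz) map $F:KB_X\to S_X$ such that $F(x)=x/K$ whenever $\|x\|=K$. We also write
\[
h_K(r):=K-(K-1)(K-r).
\]
\end{definition}

\noindent The formula $F(x)=R(x/K)$ identifies $K$-Lipschitz retractions with rescaled retractions of radius $K$, so we need only consider $K\geq3$. In this range $h_K$ is increasing, $h_K(r)\leq r$ for $r\leq K$, and
\begin{align}
h_K(3)\leq-1&\iff K^2-5K+2\geq0\iff K\geq\tfrac12(5+\sqrt{17}),\label{h3}\\
h_K(4)\leq0&\iff K^2-6K+4\geq0\iff K\geq3+\sqrt5.\label{h4}
\end{align}

\begin{lemma}\label{nec}
Let $F$ be a rescaled retraction of radius $K$ in $C_0(L)$. If $F(x)(t)=\sigma\in\{-1,1\}$ and $\sigma x(t)\leq0$, then $h_K(\|x\|)\leq\sigma x(t)$.
\end{lemma}

\begin{proof}
Let $r:=\|x\|$, and pick $s\in L$ with $|x(s)|=r$. By Urysohn's lemma there is $g\in C_0(L)$ of norm one with $g(t)=-\sigma$, $|g(s)|=1$ and $g(s)x(s)=r$. (If $s=t$, these conditions are compatible because $\sigma x(t)\leq0$.) Then $y:=x+(K-r)g$ has norm $K$, so
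\[
1=\sigma F(x)(t)\leq\frac{\sigma y(t)}K+\|x-y\|=\frac{\sigma x(t)+(K-1)(K-r)}K.\qedhere
\]
\end{proof}

\noindent We therefore look for a vector $x$ of large norm whose sign is opposite to that of $F(x)$ where $F(x)$ attains its norm. The point $z$ in the next proof comes from the classical proof that $k_0(X)\geq3$ \cite{GK}. The additional step is to triple its norm.

\begin{theorem}\label{lowC}
$k_0(C_0(L))\geq\frac12(5+\sqrt{17})$ for every $L$.
\end{theorem}

\begin{proof}
Let $F$ be a rescaled retraction of radius $K\geq3$, and fix $0<\lambda<1$. The contraction principle gives $z$ with $z=-\lambda F(z)$, so $\|z\|=\lambda$. Replacing $F$ by $x\mapsto-F(-x)$ and $z$ by $-z$ if necessary, we may assume that $F(z)(t_0)=1$ for some $t_0$. Let
\[
U:=\{t\in L:F(z)(t)>2\lambda-1\},
\]
and choose $\phi\in C_0(L)$ with $0\leq\phi\leq1$, $\phi(t_0)=1$ and $\phi=0$ outside $U$. Consider the equation
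\[
x=(1-\phi)\cdot(-\lambda F(x))+\phi\cdot(z-2\lambda).
\]
Its right-hand side is a contraction from the ball of radius $K$ into the ball of radius $3\lambda$, so there is a solution $x$. Since $x(t_0)=-3\lambda$, we have $\|x\|=3\lambda$. At each point, $x-z$ is a convex combination of $-\lambda F(x)-z$ and $-2\lambda$, so $\|x-z\|\leq2\lambda$.

Pick $t$ with $F(x)(t)=\sigma\in\{-1,1\}$. If $t\notin U$, then $\sigma x(t)=-\lambda$. If $t\in U$, then
\[
F(x)(t)\geq F(z)(t)-2\lambda>-1,
\]
so $\sigma=1$, and $x(t)$ is a convex combination of $-\lambda$ and $z(t)-2\lambda\leq-\lambda$. In both cases $\sigma x(t)\leq-\lambda$, and Lemma \ref{nec} gives $h_K(3\lambda)\leq-\lambda$. Now let $\lambda\to1$ and use \eqref{h3}.
\end{proof}

\noindent In $l_\infty$ there is a substitute for the equation $z=-\lambda F(z)$ which holds for every $\lambda<2$. Its proof follows the usual construction of fixed points in three-valued logic, as in \cite{K}.

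\begin{lemma}\label{zorn}
Let $0<\lambda<2$, and let $F:\lambda B_{l_\infty}\to S_{l_\infty}$ be non-expansive. Then there exist $w\in\lambda B_{l_\infty}$, $j\in\mathbb N$ and $\sigma\in\{-1,1\}$ such that $\sigma w_j=-\lambda$ and $\sigma F(w)_j>\lambda/2$.
\end{lemma}

\begin{proof}
Order $\{-\lambda,0,\lambda\}^{\mathbb N}$ by writing $v\preceq w$ if $v_i\in\{0,w_i\}$ for all $i$. Note that this implies $\|v-w\|\leq\lambda$. Let $W$ be the set of those $w$ for which, whenever $w_j\neq0$, there is $v\preceq w$ with $\sign(w_j)F(v)_j<-\lambda/2$. Then $0\in W$, and the least upper bound of a chain in $W$ belongs to $W$. By Zorn's lemma, $W$ has a maximal element $w$.

As $\|F(w)\|=1$, we may pick $j$ and $\sigma$ with $\sigma F(w)_j>\lambda/2$. If $w_j=0$, then $w-\sigma\lambda e_j\in W$, contrary to maximality. If $w_j=\sigma\lambda$, then $\sigma F(v)_j<-\lambda/2$ for some $v\preceq w$, so $\|F(w)-F(v)\|>\lambda\geq\|w-v\|$, which is also impossible. Hence $w_j=-\sigma\lambda$.
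\end{proof}

\begin{theorem}\label{lowinf}
$k_0(l_\infty)\geq3+\sqrt5$.
\end{theorem}

\begin{proof}
Let $F$ be a rescaled retraction of radius $K$. By Theorem \ref{lowC}, $K>4$. Fix $0<\lambda<2$, take $w,j,\sigma$ from Lemma \ref{zorn}, and put $x:=2w_je_j$. Then $\|x\|=2\lambda$ and $\|x-w\|\leq\lambda$, so $\sigma F(x)_j>-\lambda/2>-1$.

Pick $t\in\beta\mathbb N$ with $F(x)(t)=\tau\in\{-1,1\}$. If $t=j$, then $\tau=\sigma$ and $\tau x(t)=-2\lambda$. Otherwise $x(t)=0$. In both cases Lemma \ref{nec} gives $h_K(2\lambda)\leq0$. Let $\lambda\to2$ and use \eqref{h4}.
\end{proof}

\section{Optimal Upper Bounds}
\noindent In this section we construct retractions attaining both lower bounds. We use truncation at a level depending on the norm, a device which also appears in \cite{CP,M}.

\begin{definition}
We write $\med(a,b,c)$ for the median of three real numbers, and apply it pointwise to functions. The truncation of $f$ is $Q_1(f):=\med(-1,f,1)$.
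\end{definition}

\noindent The median is odd and is $1$-Lipschitz for the maximum norm on $\mathbb R^3$. Hence the median of three maps which are non-expansive for the supremum norm is non-expansive. For a constant $a\geq0$, the function $\med(f-a,g,f+a)$ lies pointwise between $f$ and $g$, so it belongs to $C_0(L)$ if $f$ and $g$ do. This gives a converse to Lemma \ref{nec}:

\begin{lemma}\label{suff}
Let $X=C_0(L)$, let $K\geq3$, and let $G:KB_X\to B_X$ be non-expansive. Suppose that for every $x$ in a dense subset of $KB_X$ there exist $t\in L$ and $\sigma\in\{-1,1\}$ such that
\begin{equation}\label{label}
G(x)(t)=\sigma\qquad\text{and}\qquad\sigma x(t)\geq h_K(\|x\|).
\end{equation}
Then there is a $K$-Lipschitz retraction $B_X\to S_X$.
\end{lemma}

\begin{proof}
Put $a(x):=(1-\frac1K)(K-\|x\|)$ and
\[
F(x):=\med\left(\frac xK-a(x),\ G(x),\ \frac xK+a(x)\right).
\]
All three arguments are non-expansive in $x$, hence so is $F$. Since $F(x)$ lies between $x/K$ and $G(x)$, it belongs to $B_X$. If $\|x\|=K$, then $a(x)=0$ and $F(x)=x/K$. Finally, the inequality in \eqref{label} says exactly that $\sigma x(t)/K+a(x)\geq1$, so \eqref{label} implies $F(x)(t)=\sigma$. Thus $\|F(x)\|=1$ on a dense set, and hence everywhere. So $F$ is a rescaled retraction of radius $K$.
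\end{proof}

\noindent We first treat $c_0$, $c$ and $C[0,1]$. The map $P$ below is a variant of the shift used in the classical example of large minimal displacement in $c_0$ (see \cite{BWW}).

\begin{theorem}\label{upC}
Suppose that the one-point compactification $L\cup\{\infty\}$ contains a convergent sequence of distinct points. Then $k_0(C_0(L))=\frac12(5+\sqrt{17})$, and the infimum is attained.
\end{theorem}

\begin{proof}
Let $K:=\frac12(5+\sqrt{17})$, so that $h_K(3)=-1$. By Theorem \ref{lowC}, it suffices to construct $G$ as in Lemma \ref{suff}.

Take distinct points $t_n\in L$ converging to $t_\infty\in L\cup\{\infty\}$, with $t_n\neq t_\infty$. Choose disjointly supported $\phi_n\in C_0(L)$ with $0\leq\phi_n\leq1$ and $\phi_n(t_n)=1$. If $t_\infty\in L$, let $Y:=c$, and choose $\chi\in C_0(L)$ with $0\leq\chi\leq1$ and $\chi(t_n)=1$ for all $n$. If $t_\infty=\infty$, let $Y:=c_0$ and $\chi:=1$. In both cases
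\[
Ey:=\chi\cdot\Big(\lim y+\sum_n(y_n-\lim y)\phi_n\Big)
\]
defines a linear map $E:Y\to C_0(L)$ of norm one with $(Ey)(t_n)=y_n$. Define the non-expansive maps
\[
P(x):=E\big(1,-1,-x(t_1),-x(t_2),\cdots\big),\qquad G(x):=Q_1\big(\med(x-2,P(x),x+2)\big).
\]

Let $r:=\|x\|\leq K$. If $r\geq3$, pick $t$ and $\sigma$ with $\sigma x(t)=r$. Then $\sigma x(t)-2\geq1$, so $G(x)(t)=\sigma$. As $r\geq h_K(r)$, we obtain \eqref{label}.

If $r<3$, put $\sigma_n:=(-1)^{n+1}$. The sequence $(x(t_n))$ converges, so there is a least $n$ with $\sigma_nx(t_n)\geq-1$. For this $n$ we have $\sigma_nP(x)(t_n)\geq1$. This is clear if $n\leq2$, while for $n\geq3$ the left-hand side is $-\sigma_{n-2}x(t_{n-2})>1$. Since also $\sigma_nx(t_n)+2\geq1$, it follows that $G(x)(t_n)=\sigma_n$. Finally $\sigma_nx(t_n)\geq-1=h_K(3)\geq h_K(r)$, so \eqref{label} holds again.
\end{proof}

\begin{remark}
The hypothesis holds whenever $C_0(L)$ is separable, since $L\cup\{\infty\}$ is then an infinite compact metrizable space. It also holds for $c_0(\Gamma)$ with $\Gamma$ any infinite set. By Theorem \ref{lowinf}, it cannot be omitted.
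\end{remark}

\noindent Next we consider $l_\infty$:

\begin{theorem}\label{upinf}
$k_0(l_\infty)=3+\sqrt5$, and the infimum is attained.
\end{theorem}

\begin{proof}
Let $K:=3+\sqrt5$, so that $h_K(r)=(K-1)(r-4)$. Index the coordinates by $\mathbb N\times\mathbb N$, and view $x$ as a sequence of blocks $x^b=(x^b_n)_{n\geq1}$. Let $D$ be the dense subset of $KB_{l_\infty}$ consisting of the vectors which take only finitely many values. We will give each $x\in D$ a \emph{label} $(b,n,\sigma)$, where $\sigma\in\{-1,1\}$, so that:
\begin{itemize}
\item[(i)] if $x$ has label $(b,n,\sigma)$, then $\sigma x^b_n\geq h_K(\|x\|)$;
\item[(ii)] if $x$ has label $(b,n,\sigma)$ and $x'$ has label $(b,n,-\sigma)$, then $\|x-x'\|\geq2$.
\end{itemize}
This suffices. Indeed, let $A_{b,n}$ be the set of vectors with label $(b,n,1)$, and put
\[
G(x)^b_n:=\max\{-1,\ 1-\dist(x,A_{b,n})\}.
\]
Then $G$ is non-expansive, and (i) and (ii) give \eqref{label} on $D$. Lemma \ref{suff} and Theorem \ref{lowinf} then finish the proof.

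To define the labels, we use the $1$-Lipschitz functions
\[
y_b(x):=\limsup_nx^b_n,\qquad\theta_1(x):=-\sup_by_b(x),\qquad\theta_{b+1}(x):=y_b(x).
\]
We claim that for every $x$ there is a $b$ such that
\begin{equation}\label{alt}
\big(\theta_b\geq0\text{ and }y_b\leq2\big)\qquad\text{or}\qquad\big(\theta_b\leq-2\text{ and }y_b\geq-2\big).
\end{equation}
Suppose not. If $\sup_by_b\geq2$, then $\theta_1\leq-2$, so $\theta_2=y_1<-2$, and inductively $y_b<-2$ for all $b$, which is absurd. Hence $y_b<2$ for all $b$, and so $\theta_b<0$ for all $b$. But then $y_b=\theta_{b+1}<0$ for all $b$, which gives $\theta_1\geq0$. This contradiction proves the claim.

Now let $x\in D$ and $r:=\|x\|$. If $r\geq3$, choose $b,p,\sigma$ with $\sigma x^b_p=r$, and write $u:=\sigma x^b$. We give $x$ the label $(b,n,\sigma)$, with $n$ chosen as follows.
\begin{itemize}
\item \emph{Type A.} If $r\geq4$, or if $u_i\leq r-4$ for some $i>p$, let $n:=p$.
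\item \emph{Type B.} Otherwise $3\leq r<4$ and $u_i>r-4$ for all $i\geq p$. Let $n$ be the least index with $u_n>r-4$.
\end{itemize}
If $r<3$, choose $b$ as in \eqref{alt}. Put $\sigma:=-1$ in the first alternative and $\sigma:=1$ in the second, and again write $u:=\sigma x^b$. In both alternatives $\limsup_iu_i\geq-2$.
\begin{itemize}
\item \emph{Type C.} As $u$ takes finitely many values, it equals its upper limit infinitely often and exceeds it only finitely often. So we may choose $n$ such that $u_n\geq-2$, $u_i\leq u_n$ for all $i\geq n$, and every value of $u$ is taken at some index less than $n$. We give $x$ the label $(b,n,\sigma)$.
\end{itemize}
In the three types we have respectively $u_n=r\geq h_K(r)$, $u_n>r-4\geq h_K(r)$, and $u_n\geq-2>h_K(3)\geq h_K(r)$. This proves (i).

For (ii), we mark the data belonging to $x'$ with primes. Then $u+u'=\sigma(x-x')^b$, so it is enough to show that $\|u+u'\|\geq2$, except in the last case below, where we argue directly. Up to symmetry, the possible types of $x$ and $x'$ are as follows.
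\begin{itemize}
\item \emph{A and A, or A and B.} Here $u_n\geq3$ and $u'_n\geq-1$, so $u_n+u'_n\geq2$.
\item \emph{B and B.} We may assume that $p\geq p'$. Then $u_p+u'_p>r+r'-4\geq2$.
\item \emph{A and C.} If $u'_n\geq2-r$, then $u_n+u'_n\geq2$. Otherwise $-2\leq u'_n<2-r$, so $r<4$, and there is $i>n$ with $u_i\leq r-4$. As $u'_i\leq u'_n<2-r$, we get $u_i+u'_i<-2$.
\item \emph{B and C.} There is $i<n$ with $u'_i=u'_p$, and $u_i\leq r-4$ by the minimality of $n$. Thus
\[
(u_p+u'_p)-(u_i+u'_i)=r-u_i\geq4,
\]
so one of the two brackets has modulus at least $2$.
\item \emph{C and C.} One of $\theta_b(x),\theta_b(x')$ is at least $0$ and the other is at most $-2$. As $\theta_b$ is $1$-Lipschitz, $\|x-x'\|\geq2$.
\end{itemize}
This proves (ii), and hence the theorem.
\end{proof}

\section{Minimal Displacement In \texorpdfstring{$l_\infty$}{l-infinity}}
\noindent The minimal displacement characteristic of $X$ is
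\[
\psi_X(k):=\sup\Big\{\inf_{x\in B_X}\|x-Tx\|:\ T:B_X\to B_X\text{ is $k$-Lipschitz}\Big\}.
\]
Goebel \cite{G} showed that $\psi_X(k)\leq1-\frac1k$, and $X$ is called extremal if equality holds for all $k>1$. Separable spaces of continuous functions on infinite compacta are extremal, and the question for $l_\infty$ is stated as open in \cite{BWW}. Bolibok \cite{B} proved that $\psi_{l_\infty}(k)\geq1-\frac2k$ for $k>2+\sqrt2$. The upper bound below is a quantitative version of the invariant-interval argument behind the fixed point theorem of Sine \cite{Si} and Soardi \cite{So}.

\begin{theorem}\label{psi}
$\psi_{l_\infty}(k)=\frac{k-1}{k+1}$ for every $k>1$. In particular, $l_\infty$ is not extremal.
\end{theorem}

\begin{proof}
Write $B:=B_{l_\infty}$, $d:=\frac{k-1}{k+1}$ and $a:=1-d$. Then $d-ka=-1$ and $(k-1)a=2d$.

For the lower bound, given $x\in B$ put $x_0:=-\sup_{n\geq1}x_n$, and let
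\[
Tx:=Q_1(d+kx_0,\ d+kx_1,\ d+kx_2,\cdots).
\]
This map is $k$-Lipschitz. Suppose that $\|x-Tx\|<d$. If $x_{n-1}\leq-a$, then $(Tx)_n=-1$ and so $x_n<-a$. Thus $x_0\leq-a$ would imply $x_n<-a$ for all $n\geq1$, and so $x_0\geq a$. It follows that $x_0>-a$, so $x_n<a$ for all $n\geq1$. Then $(Tx)_n<x_n+d<1$, which gives
\[
d+kx_{n-1}\leq(Tx)_n<x_n+d,
\]
so $x_n>kx_{n-1}$ for all $n\geq1$. As $x$ is bounded, this forces $x_n<0$ for all $n\geq0$, contradicting the definition of $x_0$. Hence $\psi_{l_\infty}(k)\geq d$.

For the upper bound, let $T:B\to B$ be any $k$-Lipschitz map. By a \emph{box} we mean a product $D\subset B$ of non-empty compact intervals, and we call $D$ \emph{admissible} if $T(D)\subset D+dB$. The box $aB$ is admissible. We claim that, for $s\leq a$, every admissible box $D$ of diameter at most $2s$ contains an admissible box of diameter at most $s$. Given this, we obtain nested admissible boxes shrinking to a point $x$, and then $\|x-Tx\|\leq d$, as required.

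Let $z$ be the centre of $D$. For a box $E\subset D$, put
\[
\Phi(E):=\prod_j\Big[\min\big\{z_j,\ \inf_{x\in E}(Tx)_j+d\big\},\ \max\big\{z_j,\ \sup_{x\in E}(Tx)_j-d\big\}\Big].
\]
The map $\Phi$ preserves inclusions, and $\Phi(E)\subset D$ because $D$ is admissible. If $E$ has diameter at most $s$, then so does $\Phi(E)$. Indeed, a factor having $z_j$ as an endpoint has length at most $s$ since $z$ is the centre of $D$, and any other factor has length at most $ks-2d\leq s$.

Consider the family of boxes $E\subset D$ of diameter at most $s$ with $E\subset\Phi(E)$. It contains $\{z\}$, it is preserved by $\Phi$, and it contains the smallest box containing the union of any of its chains. By Zorn's lemma it has a maximal member $E$. Then $\Phi(E)=E$, so $E$ is admissible, which proves the claim.
\end{proof}

\section{An Improved Upper Bound In \texorpdfstring{$l_1$}{l1}}
\noindent Our last result refines the construction of \cite[Theorem 3.5]{M}, which keeps an initial portion of a vector in place and shifts the remainder. The change is that the two portions receive different weights. Following \cite{M}, let $S$ be the right shift, and for $0\leq t\leq\|x\|$ let $C_tx$ be the initial portion of $x$ of mass $t$:
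\[
(C_tx)_i:=\sign(x_i)\med\Big(0,\ t-\sum_{l<i}|x_l|,\ |x_i|\Big).
\]

\begin{lemma}\label{weights}
Let $1\leq r_0<\kappa$, and let $\alpha,\beta,m:[r_0,\kappa]\to[0,\infty)$ be continuous and piecewise $C^1$. Suppose that $\alpha$ and $\beta$ are non-increasing, $m$ is non-decreasing, $m(r)\leq r$, $m(r_0)=0$, $m(\kappa)=\kappa$, and
\begin{equation}\label{ode}
\alpha m+\beta\cdot(r-m)=1,\qquad\beta+\alpha m'\leq1,\qquad\alpha+\beta\cdot(1-m')\leq1.
\end{equation}
Then $k_0(l_1)\leq2\kappa$.
\end{lemma}

\begin{proof}
For finitely supported $x$ with $r:=\|x\|\leq\kappa$, let
\[
F(x):=\begin{cases}(1-r/r_0)e_1+Sx/r_0&\text{if }r\leq r_0,\\ \alpha(r)H+\beta(r)SJ&\text{if }r\geq r_0,\end{cases}
\]
where $H:=C_{m(r)}x$ and $J:=x-H$. The formulas agree at $r=r_0$, and $F(x)=x/\kappa$ when $r=\kappa$. In each formula the two terms have disjoint supports, so $\|F(x)\|=1$.

Let one modulus $|x_k|$ increase at unit speed, with the sign of $x_k$ and the other coordinates fixed. The finitely many non-zero coordinates of $F(x)$ are Lipschitz functions of time. As $\|F(x)\|$ is constant, the speed of $F(x)$ is almost everywhere $2\gamma$, where $\gamma$ is the sum of the positive parts of the derivatives of the $|F(x)_i|$. For $r<r_0$ we have $\gamma=1/r_0\leq1$. The times with $r\geq r_0$ are covered by finitely many of the sets on which
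\[
\sum_{l<j}|x_l|\leq m(r)\leq\sum_{l\leq j}|x_l|.
\]
On such a set $H_i=x_i$ for $i<j$, $H_i=0$ for $i>j$, and $|H_j|=m(r)-\sum_{l<j}|x_l|$, and these identities may be differentiated almost everywhere on the set. Since $\alpha'$ and $\beta'$ are non-positive, they may be ignored in bounding $\gamma$ from above.
\begin{itemize}
\item If $k\geq j$, only $|H_j|$ and $|J_k|$ can increase, at rates $m'$ and at most $1$. So $\gamma\leq\alpha m'+\beta\leq1$.
\item If $k<j$, only $|H_k|$, $|H_j|$ and $|J_j|$ change, at rates $1$, $m'-1$ and $1-m'$. So $\gamma\leq\max\{\alpha m',\ \alpha+\beta\cdot(1-m')\}\leq1$.
\end{itemize}
Thus $F$ is $2$-Lipschitz along these segments. Any two finitely supported $x,y\in\kappa B_{l_1}$ are joined within the ball by finitely many such segments of total length $\|x-y\|$, if all decreases of moduli are made before all increases. Hence $F$ is $2$-Lipschitz. Extending it by continuity, we obtain the $2\kappa$-Lipschitz retraction $x\mapsto F(\kappa x)$.
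\end{proof}

\begin{theorem}\label{upone}
$k_0(l_1)<6.9$.
\end{theorem}

\begin{proof}
For $0\leq s\leq\frac9{10}$, put
\[
p(s):=1-3s+3s^2,\qquad q(s):=\frac{10}9\exp\left(-\int_s^{9/10}\frac{2-3u}{p(u)}\,du\right).
\]
We first define the functions of Lemma \ref{weights} parametrically, by
\[
\alpha=\tfrac13,\qquad\beta=s,\qquad m=3(1-sq(s)),\qquad r=m+q(s).
\]
Then $dm/ds=-3(1-s)q/p$ and $dr/ds=-q/p$. So as $s$ decreases from $\frac9{10}$ to $0$, the variable $r$ increases from $r_0:=\frac{10}9$ to $r_1:=3+q(0)$, and $m$ increases from $0$ to $3$ with $m'=3(1-s)$. The first two conditions in \eqref{ode} hold with equality, and the third reads $\frac13+s(3s-2)\leq1$, which is true in this range.

For $r\geq r_1$, take $\beta=0$, $m=3e^{r-r_1}$ and $\alpha=1/m$, so that \eqref{ode} still holds. Let $\kappa$ be the first point at which $m(r)=r$. Evaluating the integral gives
\[
q(0)=\frac{\sqrt{73}}9\exp\left(-\frac1{\sqrt3}\Big(\frac\pi3+\arctan\frac{4\sqrt3}5\Big)\right)=0.3004\cdots<0.31.
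\]
Hence $3e^{3.45-r_1}>3e^{0.14}>3.45$, so $\kappa<3.45$, and Lemma \ref{weights} applies.
\end{proof}

\section{Disclosure of AI usage}
\noindent The proofs and the text of this paper were produced by Claude, an AI system. They have not been independently refereed or formally verified.

\end{document}
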